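\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}

\title{Lengths of Tor for pairs of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
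\maketitle

\begin{abstract}
Boix and Lima-Pereira asked whether the lengths of the Tor modules of two complete intersections meeting with excess $c$ satisfy the bounds $\ell(\Tor_i)\ge\binom ci\ell(\Tor_0)$, or at least the sum of these bounds. We show that both statements fail for every $c\ge3$, over every field. Over $\C$ we prove that $\binom ci$ cannot be replaced by any unbounded function of~$c$, and that the total bound fails by an exponential factor.

\smallskip\noindent
\textup{2020} \textit{Mathematics Subject Classification.} 13D07, 13D02, 13C40, 14C17, 17B56.\\
\textit{Keywords.} Koszul homology, complete intersection, excess intersection, total rank.
\end{abstract}

\tableofcontents

\section{Introduction}

The Tor modules of two subschemes of a smooth variety describe how they meet. At an isolated point of an excess intersection the alternating sum of their lengths is zero, and one would like to bound the individual lengths.

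\begin{definition}
A \emph{pair of excess $c$} consists of two proper ideals $I,J$ of a regular local ring $R$, where $I$ is generated by a regular sequence of length $c\ge1$ and $J$ by a system of parameters. We write
\[
t_i=t_i(I,J):=\ell\bigl(\Tor_i^R(R/I,R/J)\bigr).
\]
In particular, $t_0=\ell(R/(I+J))$.
\end{definition}

If $I\subset J$, then $t_i=\binom ci t_0$. The same equality holds for all pairs with $c\le2$ (Lemma~\ref{lem:basic}). Boix and Lima-Pereira found that $t_i\ge\binom ci t_0$ in all of their examples. They proposed the following local variants of the Buchsbaum--Eisenbud--Horrocks and total rank conjectures, which we state for pairs as above.

\begin{question}[{\cite[Questions 5.1 and 5.4]{BL26}}]\label{q:BL}
Does every pair of excess $c$ satisfy
\begin{enumerate}
\item $t_i\ge\binom ci\,t_0$ for all $i$, or at least
\item $t_0+\dots+t_c\ge 2^c\,t_0$?
\end{enumerate}
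\end{question}

We answer both parts in the negative. Our main result is that, for fixed $i$, the ratio $t_i/t_0$ need not grow with $c$ at all.

\begin{theorem}[= Theorem~\ref{thm:main}]\label{intro:main}
There are absolute constants $C_0,C_1,C_2,\ldots$ such that for every $c\ge1$ there is a pair of excess $c$ in a power series ring over $\C$ with
\[
t_i\le C_i\,t_0\quad\text{for all } i,
\qquad\text{and}\qquad
\sum_i t_i\le\Bigl(\frac{27}{8}\Bigr)^{c/2+o(c)}t_0 .
\]
\end{theorem}

Note that $\sqrt{27/8}<1.84$. Every pair satisfies $t_1\ge t_0$, so for $i=1$ the theorem is optimal apart from the value of $C_1$. The number of variables in these examples is very large. We complement them with small examples, which determine the range of $c$ for which the answer to Question~\ref{q:BL} is positive.

\begin{theorem}[= Theorem~\ref{thm:small}]\label{intro:small}
Let $\Bbbk$ be any field. The ideals
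\[
I=(xy,\ zw,\ xz+yw+x^2+y^2),\qquad J=(x^2,y^2,z^2,w^2)
\]
of $\Bbbk[[x,y,z,w]]$ form a pair of excess $3$ with $(t_0,t_1,t_2,t_3)=(8,22,22,8)$. For every $c\ge3$ there is a pair of excess $c$ over $\Bbbk$ with $t_i<\binom ci t_0$ for all $0<i<c$ and with $\sum_i t_i<2^ct_0$.
\end{theorem}

\subsection{Approach for pairs of large excess}

The $t_i$ are the dimensions of the Koszul homology of $c$ commuting operators on $R/J$. For arbitrary commuting operators the ratios of these dimensions are almost unconstrained \cite{BEKS12}. The difficulty is to make the underlying module a complete intersection algebra.

We take $c=r(r+1)/2$ and identify the span of the operators with the abelian Lie algebra $\n\subset\mathfrak{sp}_{2r}$ of symmetric matrices. In Section~\ref{sec:models} we construct a complete intersection on which $\n$ acts through many copies of the standard representation, a trivial summand, and a remainder of bounded dimension. In a suitable tensor power the remainder is negligible, while the standard representation occurs as a tensor factor a Poisson number of times. Kostant's theorem then turns the ratios $t_i/t_0$ into ratios of Gaussian integrals over a Weyl chamber. We bound these uniformly in $r$ in Section~\ref{sec:integrals}.

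\subsection{Other works on ranks of homology}

The classical total rank inequality is due to Walker \cite{Wal17} in characteristic different from~$2$. Iyengar and Walker \cite{IW18} disproved its extension to finite free complexes by means of a Lefschetz element of an exterior algebra. Their use of a semisimple Lie algebra to make homology small is a precursor of our construction. Their examples concern ranks of complexes and do not bound the ratios $t_i/t_0$. The study of lengths of Koszul homology goes back at least to Simis and Vasconcelos \cite{SV81}.

The algebra $R/(I+J)$ in Theorem~\ref{intro:small} is the well-known algebra with Hilbert function $(1,4,3)$ from \cite{IE78,CEVV09}. Lemma~\ref{lem:gauss} is a continuous-time form of the asymptotics of tensor power multiplicities in \cite{Bia93,TZ04}. The density that computes $t_0$ is a biorthogonal ensemble in the sense of \cite{Bor98}, and the integration by parts in Proposition~\ref{prop:edge} is the loop equation method of random matrix theory.

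We do not decide the following.

\begin{question}
Is there a constant $a>1$ such that $\sum_i t_i\ge a^c\,t_0$ for all pairs?
\end{question}

\section{Preliminaries}

\subsection{Koszul homology}

We write $H_i(\mathbf g;M)$ for the Koszul homology of a sequence $\mathbf g=(g_1,\dots,g_c)$ on a module $M$, and refer to \cite[Section~1.6]{BH98} for its basic properties. If $I$ is generated by the regular sequence $\mathbf f$, then
\[
\Tor_i^R(R/I,R/J)=H_i(\mathbf f;R/J).
\]
Suppose that $M$ has finite length, and let $d_i$ be the length of the cokernel of $g_c$ on $H_i(g_1,\dots,g_{c-1};M)$. The kernel has the same length, so the long exact Koszul sequence gives
\begin{equation}\label{eq:les}
\ell\bigl(H_i(\mathbf g;M)\bigr)=d_i+d_{i-1}.
\end{equation}

\begin{lemma}\label{lem:basic}
Every pair satisfies $t_1\ge t_0$ and $t_i=t_{c-i}$. If $c\le2$, then $t_i=\binom ci t_0$.
\end{lemma}

\begin{proof}
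By \eqref{eq:les} we have $t_1\ge d_0=t_0$ and $\sum_i(-1)^it_i=0$. The Koszul complex is self-dual and $R/J$ is self-injective, so $t_i=t_{c-i}$. For $c\le2$ these equalities determine all $t_i$ from $t_0$.
\end{proof}

For a field $\Bbbk$, we set
\[
Q_n:=\Bbbk[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2).
\]

\begin{definition}
A polynomial $P(s)$ is \emph{$c$-realizable} over $\Bbbk$ if there are an integer $n$ and a sequence $\mathbf g$ of $c$ elements of the maximal ideal of $Q_n$ such that
\[
P(s)=\sum_{i=0}^c\frac{\dim H_i(\mathbf g;Q_n)}{\dim H_0(\mathbf g;Q_n)}\,s^i .
\]
\end{definition}

\begin{lemma}\label{lem:realize}
The following assertions hold.
\begin{enumerate}
\item If $P$ is $c$-realizable and $P'$ is $c'$-realizable, then $PP'$ is $(c+c')$-realizable.
\item If $P$ is $c$-realizable, then $P(s)=\sum_i(t_i/t_0)s^i$ for some pair of excess $c$ in a power series ring over $\Bbbk$.
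\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is the K\"unneth formula for $Q_n\otimes Q_{n'}=Q_{n+n'}$.

We prove (2). Adding a variable doubles every $\dim H_i$, so we may assume that $n\ge c$. Let $R=\Bbbk[[x_1,\dots,x_n]]$ and $J=(x_1^2,\dots,x_n^2)$. Suppose that $g_1,\dots,g_{j-1}$ have been lifted to a regular sequence $f_1,\dots,f_{j-1}$ in $R$. The associated primes of this sequence have height $j-1<n$, so none of them contains $J$. By prime avoidance for cosets \cite[Theorem~124]{Kap74}, some lift $f_j$ of $g_j$ lies in none of them. We take $I=(f_1,\dots,f_c)$.
\end{proof}

\subsection{Kostant's theorem}

\begin{setting}\label{set:sp}
Let $r\ge1$ and $c=r(r+1)/2$. Let $V=\C^r\oplus\C^r$ be the standard representation of $\mathfrak{sp}_{2r}(\C)$. Let $\n\subset\mathfrak{sp}_{2r}(\C)$ be the abelian subalgebra of symmetric $r\times r$ matrices $X$, acting on $V$ by $(u,u')\mapsto(0,Xu)$. It has dimension $c$, and it is the nilradical of a parabolic subalgebra with Levi factor $\mathfrak{gl}_r$.
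\end{setting}

The Lie algebra homology $H_i(\n,M)$ is the Koszul homology of a basis of $\n$ on $M$. We index the irreducible representations $V_\mu$ of $\mathfrak{sp}_{2r}$ by integer vectors $0<\mu_1<\dots<\mu_r$, where $\mu$ is the highest weight plus $\rho=(1,2,\dots,r)$. For $\eps\in\{\pm1\}^r$ we set
\[
|\eps|:=\sum_{a\,:\,\eps_a=-1}a,
\qquad
\Delta_\eps(y):=\prod_{a<b}(y_b-\eps_a\eps_b\,y_a).
\]
The subscript $+$ stands for $\eps=(1,\dots,1)$.

\begin{theorem}[{\cite[Theorem~5.14]{Kos61}}]\label{thm:kostant}
In Setting~\ref{set:sp}, we have
\[
\dim H_i(\n,V_\mu)=\sum_{|\eps|=i}\frac{\Delta_\eps(\mu)}{\Delta_+(\rho)} .
\]
\end{theorem}

We explain how this formula is read off from the usual statement. Since $V_\mu$ is self-dual, homology and cohomology have the same dimensions. Kostant's theorem gives one irreducible $\mathfrak{gl}_r$-module for each $\mathfrak{gl}_r$-dominant element in the Weyl group orbit of $\mu$. These elements are the increasing rearrangements of the vectors $(\eps_a\mu_a)_a$. The module lies in degree equal to the number of roots $e_a+e_b$, $a\le b$, with $\eps_a\mu_a+\eps_b\mu_b<0$, which is $|\eps|$. Its dimension is $\Delta_\eps(\mu)/\Delta_+(\rho)$ by Weyl's dimension formula.

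\section{An example in four variables}

\begin{theorem}\label{thm:small}
Let $\Bbbk$ be any field. The ideals $I=(xy,zw,xz+yw+x^2+y^2)$ and $J=(x^2,y^2,z^2,w^2)$ of $\Bbbk[[x,y,z,w]]$ form a pair of excess $3$ with $(t_0,t_1,t_2,t_3)=(8,22,22,8)$. For every $c\ge3$ there is a pair of excess $c$ over $\Bbbk$ with
\[
\frac{t_i}{t_0}=\binom ci-\frac14\binom{c-2}{i-1}\qquad(0\le i\le c).
\]
\end{theorem}

\begin{proof}
The ideal $(xy,zw)$ defines a union of four coordinate planes, and the third generator of $I$ vanishes identically on none of them. Hence the generators of $I$ form a regular sequence. Modulo $J$ they are $xy$, $zw$ and $q:=xz+yw$.

Multiplication by $xy$ on $\Bbbk[x,y]/(x^2,y^2)$ has cokernel $B=\langle1,x,y\rangle$ and kernel $W=\langle x,y,xy\rangle$. Define $B'$ and $W'$ in the same way with $z,w$. The homology modules of $(xy,zw)$ on $Q_4$, in degrees $0,1,2$, are
\[
B\otimes B',\qquad (W\otimes B')\oplus(B\otimes W'),\qquad W\otimes W' .
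\]
Each of the four tensor products has dimension $9$. We compute the image of $q$ on each.
\begin{itemize}
\item On $B\otimes B'$ it is spanned by $x\otimes z+y\otimes w$.
\item On $W\otimes B'$ it is spanned by $q(x\otimes1)=xy\otimes w$ and $q(y\otimes1)=xy\otimes z$. By symmetry, the rank on $B\otimes W'$ is also $2$.
\item On $W\otimes W'$ it is spanned by $q(x\otimes z)=xy\otimes zw$.
\end{itemize}
Thus $(d_0,d_1,d_2)=(8,14,8)$, and \eqref{eq:les} gives the first assertion.

It follows that $(1+s)^3-\frac14s(1+s)$ is $3$-realizable. The polynomial $1+s$ is $1$-realizable, by the element $0$. By Lemma~\ref{lem:realize}(1), the polynomial $(1+s)^c-\frac14s(1+s)^{c-2}$ is $c$-realizable for $c\ge3$. Lemma~\ref{lem:realize}(2) gives the second assertion.
\end{proof}

\section{Complete intersections from tensor powers}\label{sec:models}

From now on the ground field is $\C$, and we use Setting~\ref{set:sp}. We define
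\begin{gather*}
\mathcal C:=\{y\in\R^r\mid 0<y_1<\dots<y_r\},\qquad
w(y):=e^{-|y|^2/2}\prod_ay_a\prod_{a<b}(y_b^2-y_a^2),\\
Z_\eps:=\int_{\mathcal C}\Delta_\eps(y)\,w(y)\,dy,\qquad
P_r(s):=\sum_\eps\frac{Z_\eps}{Z_+}\,s^{|\eps|}.
\end{gather*}
The goal of this section is the following result, in which $r$ is fixed.

\begin{proposition}\label{prop:limit}
The polynomial $P_r$ is a coefficientwise limit of $c$-realizable polynomials.
\end{proposition}

\subsection{The Poisson limit}

Given a linear map $X\mapsto g_X$ from $\n$ to the maximal ideal of $Q_n$, we regard $Q_n$ as an $\n$-module on which $X$ acts by multiplication by $g_X$.

\begin{lemma}\label{lem:block}
Let $N=2pr\ge6$, where $p$ is an integer. There is a linear map from $\n$ to the maximal ideal of $Q_N$ such that, as an $\n$-module,
\[
Q_N\cong V^{\oplus2p}\oplus M\oplus L,
\]
where $\dim M\le2c+2$ and $\n$ acts trivially on $L$.
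\end{lemma}

\begin{proof}
Name the variables $x_{a,l}$ and $z_{a,l}$, where $1\le a\le r$ and $1\le l\le p$. Let $\Pi$ be the product of all of them, and set
\[
g_X:=\sum_{l=1}^p\sum_{a,b=1}^rX_{ab}\,\frac{\Pi}{x_{a,l}\,z_{b,l}} .
\]
This element has degree $N-2$. Let $A_j$ be the part of $Q_N$ of degree $j$. Then $Q_N$ is the direct sum of the submodules
\[
A_1\oplus A_{N-1},\qquad A_0\oplus A_{N-2},\qquad A_2\oplus A_N,\qquad A_3\oplus\dots\oplus A_{N-3},
\]
and the last one is trivial. We have
\[
g_X\,x_{a,l}=\sum_bX_{ab}\frac{\Pi}{z_{b,l}},
\qquad
g_X\,z_{b,l}=\sum_aX_{ab}\frac{\Pi}{x_{a,l}} .
\]
Since $X$ is symmetric, the first submodule is $V^{\oplus2p}$.

The second is the direct sum of $A_0\oplus\n A_0$, of dimension at most $c+1$, and a trivial module. In the third, the subspace of $A_2$ killed by $\n$ has codimension at most $c$, because $\dim A_N=1$. A complement of this subspace, together with $A_N$, is a direct summand of dimension at most $c+1$, and the other summand is trivial.
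\end{proof}

For $T>0$ we set
\[
b_i(j):=\frac{\dim H_i(\n,V^{\otimes j})}{(2r)^j},
\qquad
\beta_i(T):=e^{-T}\sum_{j\ge0}\frac{T^j}{j!}\,b_i(j).
\]
We have $0\le b_i(j)\le2^c$ and $\beta_0(T)>0$.

\begin{lemma}\label{lem:poisson}
For every $T>0$, the polynomial $\sum_i\bigl(\beta_i(T)/\beta_0(T)\bigr)s^i$ is a limit of $c$-realizable polynomials.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:block}, we set
\[
\delta:=\frac{\dim V^{\oplus2p}}{2^N}=\frac{2N}{2^N},\qquad
\delta':=\frac{\dim M}{2^N},\qquad
m:=\lfloor T/\delta\rfloor .
\]
As $N\to\infty$, we have $m\delta\to T$ and $m\delta'\le T(c+1)/N\to0$.

Consider the $\n$-module $A:=Q_N^{\otimes m}=Q_{Nm}$. An element $X\in\n$ acts by multiplication by the sum of the copies of $g_X$ in the $m$ factors. So the normalized homology polynomial of $A$ is $c$-realizable.

We expand the tensor power using Lemma~\ref{lem:block}. The summands with at least one factor $M$ have total dimension at most $m\delta'\dim A$, so their homology has dimension at most $2^cm\delta'\dim A$. A summand with $j$ factors $V^{\oplus2p}$ and $m-j$ factors $L$ is a direct sum of copies of $V^{\otimes j}$. Therefore
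\[
\left|\frac{\dim H_i(\n,A)}{\dim A}-\sum_{j=0}^m\binom mj\delta^j(1-\delta-\delta')^{m-j}\,b_i(j)\right|\le2^cm\delta' .
\]
The coefficient of $b_i(j)$ is at most $T^j/j!$ and tends to $e^{-T}T^j/j!$. By dominated convergence, $\dim H_i(\n,A)/\dim A\to\beta_i(T)$.
\end{proof}

\subsection{The Gaussian limit}

\begin{lemma}\label{lem:gauss}
As $T\to\infty$, the ratio $\beta_i(T)/\beta_0(T)$ tends to $\sum_{|\eps|=i}Z_\eps/Z_+$.
\end{lemma}

\begin{proof}
Write $T=r\tau$ with $\tau\ge1$, and let
\[
m_\tau(\mu):=e^{-T}\sum_{j\ge0}\frac{T^j}{j!\,(2r)^j}\,[V^{\otimes j}:V_\mu].
\]
By complete reducibility and Theorem~\ref{thm:kostant},
\begin{equation}\label{eq:beta}
\beta_i(T)=\frac1{\Delta_+(\rho)}\sum_{|\eps|=i}\sum_\mu m_\tau(\mu)\,\Delta_\eps(\mu).
\end{equation}
Below, $\kappa_1,\kappa_2,\kappa_3$ are nonzero constants that depend only on $r$. The character of $V$ is $2\sum_b\cos\theta_b$. Weyl's character and integration formulas give
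\[
m_\tau(\mu)=\kappa_1\int_{[-\pi,\pi]^r}\det(\sin\mu_a\theta_b)_{a,b}\,\det(\sin l\theta_b)_{l,b}\,\prod_be^{\tau(\cos\theta_b-1)}\,d\theta ,
\]
where all indices run from $1$ to $r$. The function $\sin l\theta/\sin\theta$ is a polynomial of degree $l-1$ in $\cos\theta$. By row operations we may therefore replace $\sin l\theta$ with $\sin\theta\,(1-\cos\theta)^{l-1}$, at the cost of a constant factor. We then apply Andr\'eief's identity
\begin{equation}\label{eq:andreief}
\frac1{r!}\int\det\bigl(f_a(\theta_b)\bigr)\det\bigl(h_l(\theta_b)\bigr)\,d\theta=\det\Bigl(\int f_ah_l\Bigr)_{a,l}
\end{equation}
and substitute $\theta=\phi/\sqrt\tau$. The result is
\[
m_\tau(\mu)=\kappa_2\,\tau^{-c}\det\bigl(F_{l,\tau}(\mu_a/\sqrt\tau)\bigr)_{a,l},
\]
where
\begin{align*}
F_{l,\tau}(y)&:=\int_{-\pi\sqrt\tau}^{\pi\sqrt\tau}\sin(y\phi)\,h_{l,\tau}(\phi)\,d\phi,\\
h_{l,\tau}(\phi)&:=\tau^{l-1/2}\sin\frac{\phi}{\sqrt\tau}\,\Bigl(1-\cos\frac{\phi}{\sqrt\tau}\Bigr)^{l-1}e^{\tau(\cos(\phi/\sqrt\tau)-1)} .
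\end{align*}

We have $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$. Hence, on the interval of integration, $h_{l,\tau}$ and each of its derivatives is bounded by a polynomial in $|\phi|$ times $e^{-2\phi^2/\pi^2}$, uniformly in $\tau\ge1$. This has two consequences.

First, as $\tau\to\infty$, the function $F_{l,\tau}$ converges uniformly to
\[
2^{1-l}\int_\R\sin(y\phi)\,\phi^{2l-1}e^{-\phi^2/2}\,d\phi .
\]
This limit is $e^{-y^2/2}$ times an odd polynomial of degree exactly $2l-1$. So $\det(F_{l,\tau}(y_a))$ converges uniformly to $\kappa_3w(y)$.

Second, if $\sqrt\tau\,y$ is an integer, then the integrand defining $F_{l,\tau}(y)$ is periodic. Repeated integration by parts gives $F_{l,\tau}(y)=O\bigl((1+|y|)^{-K}\bigr)$ for every $K$, uniformly in $\tau$.

Thus the Riemann sums converge:
\[
\tau^{-r/2}\sum_\mu\det\bigl(F_{l,\tau}(\mu_a/\sqrt\tau)\bigr)\,\Delta_\eps(\mu/\sqrt\tau)\longrightarrow\kappa_3Z_\eps .
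\]
All the $\Delta_\eps$ are homogeneous of the same degree, so the assertion follows from \eqref{eq:beta}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Combine Lemmas~\ref{lem:poisson} and~\ref{lem:gauss}.
\end{proof}

\begin{remark}
For $r=2$, polar coordinates give
\[
\frac{Z_{(-1,1)}}{Z_+}
=\frac{\int_0^{\pi/4}(\cos\theta+\sin\theta)\sin4\theta\,d\theta}{\int_0^{\pi/4}(\cos\theta-\sin\theta)\sin4\theta\,d\theta}=1+\sqrt2 .
\]
So there are pairs of excess $3$ with $t_1/t_0$ arbitrarily close to $1+\sqrt2$, which is smaller than the ratio $11/4$ in Theorem~\ref{thm:small}.
\end{remark}

\section{Estimates for the integrals}\label{sec:integrals}

\subsection{A fixed homological degree}

\begin{proposition}\label{prop:edge}
Let $1\le k\le r$, and suppose that $\eps_b=1$ for all $b>k$. Then
\[
Z_\eps\le e^{68k^4}Z_+ .
\]
In particular, the coefficient of $s^i$ in $P_r$ is at most $2^ie^{68i^4}$, for all $r$ and $i$.
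\end{proposition}

\begin{proof}
Let $\E$ denote expectation for the probability measure on $\mathcal C$ with density proportional to
\[
\Phi:=\Delta_\eps w=e^{-|y|^2/2}\prod_ay_a\prod_{a<b}(y_b-y_a)^{\alpha_{ab}}(y_b+y_a)^{3-\alpha_{ab}} .
\]
Here $\alpha_{ab}\in\{1,2\}$, and $\alpha_{ab}=2$ if $a>k$. For $a<b$ we set
\[
v_{ab}:=\frac{y_a}{y_b}\in(0,1),\qquad q_{ab}:=\frac{v_{ab}}{1-v_{ab}},
\]
and we put $S:=\sum_{b>k}v_{kb}$ and $\sigma:=\E S$. We first bound $\sigma$ independently of $r$.

The function $\Phi$ vanishes on the boundary of $\mathcal C$ and decreases rapidly. So every Lipschitz vector field $\xi$ on $\overline{\mathcal C}$ satisfies
\begin{equation}\label{eq:parts}
\E\bigl[\operatorname{div}\xi+\xi(\log\Phi)\bigr]=0 .
\end{equation}
The functions $q_{ab}$ are integrable, because $\Phi$ contains the factor $y_b-y_a$.

Let $1\le j\le k$. We apply \eqref{eq:parts} to $\xi=\sum_{a\le j}y_a\,\partial/\partial y_a$ and obtain
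\[
2j+3\binom j2+\E\sum_{a\le j<b}\Bigl(\frac{(3-\alpha_{ab})v_{ab}}{1+v_{ab}}-\alpha_{ab}q_{ab}\Bigr)=\E\sum_{a\le j}y_a^2\ge0 .
\]
We have $2j+3\binom j2\le2k^2$, and $\sum_{b>j}v_{ab}\le k+S$ for each $a\le j$. Hence
\begin{equation}\label{eq:first}
\E\sum_{b>j}q_{jb}\le4k^2+2k\sigma\qquad(1\le j\le k).
\end{equation}

Next we apply \eqref{eq:parts} to
\[
\xi=\sum_{b>k}\frac{y_k^2}{y_b}\,\frac{\partial}{\partial y_b},
\]
which is Lipschitz because $y_k\le y_b$. Its divergence is $-\sum_{b>k}v_{kb}^2$. The factors of $\Phi$ contribute to $\xi(\log\Phi)$ as follows.
\begin{itemize}
\item The factor $\prod_ay_a$ contributes $\sum_{b>k}v_{kb}^2$, which cancels the divergence.
\item The Gaussian factor contributes $-(r-k)y_k^2\le0$.
\item A pair $a<b\le k$ contributes zero.
\item A pair $k<a<b$ contributes $-2v_{ka}v_{kb}+v_{ka}v_{kb}=-v_{ka}v_{kb}$.
\item A pair $a\le k<b$ contributes at most $\dfrac{3y_k^2}{y_b(y_b-y_k)}\le3q_{kb}$.
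\end{itemize}
Together with \eqref{eq:first} for $j=k$, this gives
\[
\E\sum_{k<a<b}v_{ka}v_{kb}\le3k\,\E\sum_{b>k}q_{kb}\le12k^3+6k^2\sigma .
\]
Since $S^2\le S+2\sum_{k<a<b}v_{ka}v_{kb}$, we get
\[
\sigma^2\le\E S^2\le13k^2\sigma+24k^3 ,
\]
and so $\sigma\le15k^2$. By \eqref{eq:first}, it follows that
\[
\E\sum_{a\le k}\sum_{b>a}q_{ab}\le k(4k^2+30k^3)\le34k^4 .
\]

Finally, $(1+v_{ab})/(1-v_{ab})=1+2q_{ab}\le e^{2q_{ab}}$. By Jensen's inequality,
\[
\frac{Z_+}{Z_\eps}=\E\,\frac{\Delta_+}{\Delta_\eps}
\ge\E\prod_{a\le k}\prod_{b>a}\frac{1-v_{ab}}{1+v_{ab}}
\ge\exp\Bigl(-2\,\E\sum_{a\le k}\sum_{b>a}q_{ab}\Bigr)\ge e^{-68k^4}.
\]
This proves the first assertion. If $|\eps|=i\ge1$, then we may take $k=\min\{i,r\}$, and there are at most $2^i$ such vectors $\eps$. This proves the second.
\end{proof}

\subsection{The total length}

\begin{proposition}\label{prop:total}
We have $P_r(1)\le(27/8)^{c/2}\,e^{O(r\log(r+1))}$.
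\end{proposition}

\begin{proof}
Let $D(y):=\det(y_b^{2l+1})$, where $0\le l<r$ and $1\le b\le r$, so that $w=De^{-|y|^2/2}$. By \eqref{eq:andreief},
\[
Z_+=\det\Bigl(2^{a/2+l}\,\Gamma\bigl(\tfrac a2+l+1\bigr)\Bigr)_{0\le a,l<r}
=\prod_{a=0}^{r-1}2^{a/2}\,\Gamma\bigl(\tfrac a2+1\bigr)\,a! .
\]
For the second equality we used that $\Gamma(z+l)/\Gamma(z)$ is a monic polynomial of degree $l$ in $z$, which reduces the determinant to a Vandermonde determinant.

The images of $\mathcal C$ under signed permutations cover $\R^r$ up to a null set. Hence
\[
\sum_\eps Z_\eps=\frac1{r!}\int_{\R^r}|\Delta_+(y)\,D(y)|\,e^{-|y|^2/2}\,dy .
\]
By the Cauchy--Schwarz inequality, the square of this number is at most
\[
\Bigl(\frac1{r!}\int_{\R^r}\Delta_+^2\,e^{-|y|^2/3}\,dy\Bigr)\Bigl(\frac1{r!}\int_{\R^r}D^2\,e^{-2|y|^2/3}\,dy\Bigr).
\]
The monic orthogonal polynomial of degree $j$ for the weight $e^{-y^2/(2u)}$ has the parity of $j$, and its squared norm is $\sqrt{2\pi u}\,u^jj!$. We evaluate both factors by \eqref{eq:andreief}, with $u=3/2$ and $u=3/4$ respectively. We obtain
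\[
P_r(1)^2\le\prod_{a=0}^{r-1}\frac{3\pi}{\sqrt2}\cdot
\frac{(3/2)^a\,a!\cdot(3/4)^{2a+1}(2a+1)!}{2^a\,\Gamma(\frac a2+1)^2\,(a!)^2}.
\]
By Stirling's formula, $(2a+1)!=4^a(a!)^2(a+2)^{O(1)}$ and $2^a\Gamma(\frac a2+1)^2=a!\,(a+2)^{O(1)}$. So the factor with index $a$ is $(27/8)^a(a+2)^{O(1)}$. The assertion follows, since $\sum_{a<r}a\le c$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
There are absolute constants $C_0,C_1,C_2,\ldots$ such that for every $c\ge1$ there is a pair of excess $c$ in a power series ring over $\C$ with $t_i\le C_it_0$ for all $i$ and
\[
\sum_it_i\le(27/8)^{c/2}\,e^{O(\sqrt c\,\log(c+1))}\,t_0 .
\]
\end{theorem}

\begin{proof}
By Gauss's theorem on triangular numbers, $c$ is a sum of at most three numbers $c_\nu=r_\nu(r_\nu+1)/2$ with $r_\nu\ge1$. The coefficients of $P_{r_\nu}$ in degrees $0,\dots,c_\nu$ are positive. By Proposition~\ref{prop:limit}, there is a $c_\nu$-realizable polynomial that is coefficientwise at most $2P_{r_\nu}$. By Lemma~\ref{lem:realize}, the product of these polynomials equals $\sum_i(t_i/t_0)s^i$ for a pair of excess $c$.

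The coefficient of $s^i$ in the product is a sum of at most $\binom{i+2}2$ terms. By Proposition~\ref{prop:edge},
\[
\frac{t_i}{t_0}\le C_i:=8\binom{i+2}2\,2^i\,e^{68i^4}.
\]
We also have $\sum_it_i/t_0\le8\prod_\nu P_{r_\nu}(1)$ and $r_\nu\le\sqrt{2c}$. The bound for the total length now follows from Proposition~\ref{prop:total}.
\end{proof}

\end{document}
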